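\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\Cen}{Cen}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title{The Donaldson-Thomas flop formula via the graph of the flop}
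\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Ke's flop formula compares the descendant Donaldson-Thomas invariants on the two sides of a flop of disjoint $(-2)$-curves. We give a short proof which needs neither Reid's factorization of the flop nor induction on the widths of the curves. The base ideal of the flop is monomial in coordinates normal to the curves, so the resolution of its graph extends across the deformation to the normal cone. One dimension count then identifies both sides of the formula with a partition function of this resolution.

\medskip
{\bf MR(2020) Subject Classification:} 14N35

\tableofcontents

\section{Introduction}

Donaldson-Thomas invariants \cite{DT,Th} count curves on a nonsingular projective $3$-fold by integration over the virtual classes of its Hilbert schemes. They are unchanged by deformations, and are expected to carry the same information as Gromov-Witten invariants \cite{MNOP}.

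Their behavior under flops has been studied in two ways. Following the work of Li and Ruan \cite{LR} in Gromov-Witten theory, Hu and Li \cite{HL} treated flops of $(-1,-1)$-curves by degeneration. Toda \cite{To} and Calabrese \cite{Ca} treated general flops of Calabi-Yau $3$-folds by means of derived categories. With no Calabi-Yau assumption, Ke \cite{Ke} extended the degeneration approach to $(-2)$-curves, that is, nonsingular rational curves with normal bundle $\cO(-1)^{\oplus2}$ or $\cO\oplus\cO(-2)$. This note gives a simpler proof of Ke's formula.

We work over $\bC$. Fix a flop $f:X\dashrightarrow X'$ of disjoint $(-2)$-curves $C_1,\dots,C_l$, where $X$ and $X'$ are nonsingular projective $3$-folds. Thus $X$ and $X'$ map to a normal projective $3$-fold $\bar X$, the curve $C_i$ and the flopped curve $C_i'\subset X'$ are contracted to a point $p_i$, and both maps are isomorphisms over $U=\bar X\setminus\{p_1,\dots,p_l\}$. Write $\Cen(f)\subset H_2(X,\bZ)$ for the subgroup generated by the classes $[C_i]$.

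The inclusions of $U$ induce an isomorphism
\[
\cF:H_2(X,\bZ)\cong H_2(U,\bZ)\cong H_2(X',\bZ).
\]
A class $\gamma\in H^*(X,\bQ)$ is \emph{supported away from the center} if it is the extension by zero of a class in $H^*_c(U,\bQ)$. This is automatic in degrees $\geqslant3$, and there $\cF\gamma$ is defined by extending the same class by zero to $X'$. In lower degrees $\cF$ is defined so as to preserve the Poincar\'e pairing. Pairings of compactly supported classes are computed on $U$, so the first description of $\cF\gamma$ holds for every $\gamma$ supported away from the center.

\begin{proposition}[{\cite[Proposition 1.1]{Ke}}]\label{main}
Let $m\geqslant0$, let $\gamma_1,\dots,\gamma_m\in H^*(X,\bQ)$ be supported away from the center, and let $d_1,\dots,d_m\in\bZ_{\geqslant0}$. Then
\begin{equation}\label{flop}
\frac{\sum\limits_{\beta\in H_2(X,\bZ)}v^\beta Z'_{DT}\big(X;q\,|\prod\limits_{i=1}^m\tilde\tau_{d_i}(\gamma_i)\big)_\beta}
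{\sum\limits_{\beta\in\Cen(f)}v^\beta Z'_{DT}(X;q\,|\,)_\beta}
=
\frac{\sum\limits_{\beta\in H_2(X,\bZ)}v^\beta Z'_{DT}\big(X';q\,|\prod\limits_{i=1}^m\tilde\tau_{d_i}(\cF\gamma_i)\big)_{\cF\beta}}
{\sum\limits_{\beta\in\Cen(f)}v^\beta Z'_{DT}(X';q\,|\,)_{\cF\beta}},
\end{equation}
and
\begin{equation}\label{center}
Z'_{DT}(X;q\,|\,)_\beta=Z'_{DT}(X';q\,|\,)_{-\cF\beta}\qquad\text{for all }\beta\in\Cen(f).
\end{equation}
\end{proposition}

\begin{remark}
The two quotients in \eqref{flop} are formed in the Novikov rings of $X$ and $X'$ respectively, and then compared coefficient by coefficient. The Novikov ring consists of the formal series, with coefficients in $\bQ((q))$, indexed by effective curve classes. We count $0$ as effective.
\end{remark}

The proof in \cite{Ke} goes through Reid's factorization \cite{Re} of $f$ into $w$ blow-ups and $w$ blow-downs, where $w$ is the largest width of the $C_i$. Each blow-up produces a flop of smaller width between new $3$-folds. Formulae \eqref{flop} and \eqref{center} are obtained by two inductions on $w$, together with an analysis of effective classes on the intermediate $3$-folds.

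We compare $X$ directly with the resolution $Y$ of the graph of $f$. This $3$-fold is the top of Reid's tower, but we do not use that fact. The graph is the blow-up of $X$ along an ideal of the local form $(y,t^w)$, where $y$ and $t$ are coordinates normal to the curve. Deformation to the normal cone rescales $y$ and $t$, which does not change this ideal. Hence the whole resolution can be performed in the family, away from the double locus. As a result $X$ and $Y$ degenerate to the same main component, with different caps attached. Their partition functions therefore differ by a factor which depends only on the widths and classes of the curves. Since $Y$ is symmetric in $X$ and $X'$, both formulae follow at once.

Degenerating the whole resolution in one step is the new point. Other ingredients are taken from earlier work, and are proved again below. The comparison of two absolute theories through a common relative one, and the dimension count excluding contact with the relative divisor, are found in \cite{LR,HL,Ke}; see also \cite{LiW}. The effectivity argument at the end is the one used for width one in \cite[Lemma 3.1]{Ke}. In Gromov-Witten theory, comparisons on a common resolution are also made in \cite{HSY}, using logarithmic degenerations and weak factorization. Beyond the foundations of the theory, the two results that we quote are the degeneration formula of Li and Wu \cite{LW} and the local model of the flop \cite{Re}. Both are used in \cite{Ke} as well.

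Section 2 fixes notation and states the degeneration formula. Section 3 proves Proposition \ref{main}.

\section{Preliminaries on Donaldson-Thomas invariants}

Our references are \cite{MNOP,LW}. From now on, homology has integer coefficients.

Let $M$ be a nonsingular projective $3$-fold. The Hilbert scheme $I_n(M,\alpha)$ of subschemes of dimension at most one, with class $\alpha\in H_2(M)$ and Euler characteristic $n$, has a virtual class of complex dimension $c_1(M)\cdot\alpha$. The insertion $\tilde\tau_d(\gamma)$ is obtained by integrating $(-1)^{d+1}\mathrm{ch}_{d+2}(\mathcal I)\cdot\gamma$ along $M$, where $\mathcal I$ is the universal ideal sheaf. By multilinearity we may take all cohomology classes to be homogeneous. A product $a=\prod_i\tilde\tau_{d_i}(\gamma_i)$ then has complex degree
\[
|a|=\sum_i\big(d_i-1+\tfrac12\deg\gamma_i\big).
\]
We write $a=1$ for the empty product, and keep the letter $a$ when the $\gamma_i$ are pulled back to another variety. We abbreviate the reduced partition function as
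\[
Z(M;a)_\alpha=Z'_{DT}(M;q\,|\,a)_\alpha=\frac{\sum_nq^n\int_{[I_n(M,\alpha)]^{vir}}a}{\sum_nq^n\int_{[I_n(M,0)]^{vir}}1}\in\bQ((q)).
\]

For a nonsingular divisor $E\subset M$, the relative moduli space $I_n(M/E,\alpha)$ also has virtual dimension $c_1(M)\cdot\alpha$. It maps to the Hilbert scheme of $E\cdot\alpha$ points of $E$. The cohomology of the latter has the Nakajima basis $\{\mathsf C_\eta\}$, indexed by cohomology weighted partitions of size $|\eta|=E\cdot\alpha$. Inserting the pull-back of $\mathsf C_\eta$, and dividing by the relative series of class $0$, gives $Z(M/E;a\,|\,\eta)_\alpha$. Comparing degrees, we have
\begin{equation}\label{dim}
\begin{aligned}
Z(M;a)_\alpha\neq0\quad&\Longrightarrow\quad c_1(M)\cdot\alpha=|a|,\\
Z(M/E;a\,|\,\eta)_\alpha\neq0\quad&\Longrightarrow\quad c_1(M)\cdot\alpha=|a|+\tfrac12\deg\mathsf C_\eta\geqslant|a|.
\end{aligned}
\end{equation}
Both series vanish unless $\alpha$ is effective, and both equal $1$ when $\alpha=0$ and $a=1$.

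\begin{theorem}[{Degeneration formula, \cite[\S3.4]{MNOP}, \cite[Theorems 1.3 and 1.4]{LW}}]\label{deg}
Let $\cY$ be a nonsingular $4$-fold, projective over $\bA^1$ and smooth over $\bA^1\setminus\{0\}$. Suppose that the fiber $\cY_0=M_1\cup_EM_2$ consists of two nonsingular $3$-folds meeting transversally along a connected surface $E$. Let $a$ be a product of descendants of classes on $\cY$ which restrict to zero on $M_2$. Then for each $b\in H_2(\cY)$,
\begin{equation}\label{degeneration}
\sum_{\alpha}Z(\cY_1;a)_\alpha=\sum_{\alpha_1,\alpha_2,\eta}Z(M_1/E;a\,|\,\eta)_{\alpha_1}\,
\frac{(-1)^{|\eta|-\ell(\eta)}\mathfrak z(\eta)}{q^{|\eta|}}\,Z(M_2/E;1\,|\,\eta^\vee)_{\alpha_2}.
\end{equation}
On the left, $\alpha$ runs over the classes in the fiber $\cY_1$ with image $b$. On the right, the images of $\alpha_1\in H_2(M_1)$ and $\alpha_2\in H_2(M_2)$ add up to $b$, and $|\eta|=E\cdot\alpha_1=E\cdot\alpha_2$.
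\end{theorem}

Here $\ell(\eta)$ is the length of $\eta$, $\eta^\vee$ is the dual partition, and $\mathfrak z(\eta)=|\mathrm{Aut}\,\eta|\prod_j\eta_j$. The middle factor is $1$ for $\eta=\emptyset$. In \cite{LW} the formula is indexed by Hilbert polynomials. The class of a subscheme in $H_2(\cY)$ is locally constant on the moduli stack, so the cycle identity given there restricts to each $b$. Dividing by the case $b=0$, $a=1$ gives the reduced form above.

We also need to pull back curve classes. Let $\rho:N\to M$ be a birational morphism of nonsingular projective $3$-folds which is an isomorphism over the complement $M^\circ$ of a possibly disconnected curve $C$. By duality, $H_k(M,M^\circ)=H^{6-k}(C)=0$ for $k=2,3$. So we can define
\[
\rho^!:H_2(M)\cong H_2(M^\circ)\longrightarrow H_2(N).
\]
Then $\rho_*\rho^!\beta=\beta$ and $c_1(N)\cdot\rho^!\beta=c_1(M)\cdot\beta$.

\begin{lemma}\label{classes}
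A class $\alpha\in H_2(N)$ equals $\rho^!\rho_*\alpha$ if and only if it has intersection number zero with every exceptional prime divisor of $\rho$.
\end{lemma}

\begin{proof}
The group $H_2(N,M^\circ)=H^4(\rho^{-1}C,\bZ)$ is free on these divisors, and the map $H_2(N)\to H_2(N,M^\circ)$ records the intersection numbers with them. Its kernel is the image of $H_2(M^\circ)$.
\end{proof}

\section{Proof of main result}

We begin with the local model. For $w\geqslant1$, let $\bar R_w=\{xy=z^2-t^{2w}\}\subset\bC^4$, and consider the two maps $\bar R_w\setminus\{0\}\to\bP^1$ given by
\[
u=\frac{x}{z+t^w}=\frac{z-t^w}{y},\qquad u'=\frac{x}{z-t^w}=\frac{z+t^w}{y}.
\]
The closures $R_w,R'_w\subset\bar R_w\times\bP^1$ of their graphs are the two small resolutions of $\bar R_w$. By \cite[\S5]{Re}, for each $i$ there is an integer $w_i\geqslant1$, the width of $C_i$, such that the diagram $X\to\bar X\leftarrow X'$ over a neighborhood of $p_i$ is analytically isomorphic to $R_{w_i}\to\bar R_{w_i}\leftarrow R'_{w_i}$ over a neighborhood of $0$. We fix such isomorphisms.

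Let $J$ be the ideal on $R_w$ generated by $x,y,z,t^w$. Put $r=1/u$. Then $R_w$ is covered by two copies of $\bC^3$, with coordinates $(u,y,t)$ and $(r,x,t)$, on which we have respectively
\begin{equation}\label{charts}
\begin{aligned}
z&=uy+t^w,&\quad x&=u(uy+2t^w),&\quad J&=(y,t^w),&\quad u'&=(uy+2t^w)/y;\\
z&=rx-t^w,&\quad y&=r(rx-2t^w),&\quad J&=(x,t^w),&\quad u'&=x/(rx-2t^w).
\end{aligned}
\end{equation}
The exceptional curve is $y=t=0$ in the first chart and $x=t=0$ in the second.

By a \emph{triple of width $w$} we mean a nonsingular projective $3$-fold $V$, a curve $C\subset V$, and an ideal sheaf with zero set $C$, which near $C$ are analytically isomorphic to $R_w$, its exceptional curve, and $J$. The functions $x,y,z,t^{w_i}$ define ideals $J_i$ on $X$ and $J_i'$ on $X'$ with zero sets $C_i$ and $C'_i$. These ideals are algebraic by GAGA. Since $z\mapsto-z$ interchanges $R_w$ and $R'_w$, both $(X,C_i,J_i)$ and $(X',C'_i,J'_i)$ are triples of width $w_i$.

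Such ideals have a canonical resolution. Let $M$ be a nonsingular variety, and let $I$ be an ideal sheaf which near each of its zeros has the form $(y,t^w)$, where $y,t$ are part of a system of analytic coordinates. Let $M_I\to M$ be obtained by blowing up $I$, and then blowing up the reduced singular locus repeatedly until it is empty. The surface $\Bl_{(y,t^w)}\bC^2$ has at most one singular point, of type $A_{w-1}$, so in this case the process ends with its minimal resolution $S_w$. In general, therefore, $M_I$ is nonsingular and projective over $M$, and locally over $M$ it is the product
\begin{equation}\label{product}
\bC^{\dim M-2}\times S_w\longrightarrow\bC^{\dim M-2}\times\bC^2.
\end{equation}

\begin{lemma}\label{graph}
The flop $f$ lifts to an isomorphism $X_{J_1\cdots J_l}\cong X'_{J'_1\cdots J'_l}$. Moreover, $\cF[C_i]=-[C_i']$.
\end{lemma}

\begin{proof}
Over a neighborhood of $p_i$, the closure of the graph of $f$ is the closure of the graph of $u'$ in $R_{w_i}\times\bP^1$. In each chart of \eqref{charts}, $u'$ is the ratio of two functions which generate $J$. So the closure of the graph of $f$ is $\Bl_{J_1\cdots J_l}X$. By symmetry it is also $\Bl_{J'_1\cdots J'_l}X'$. The remaining blow-ups depend only on this variety, which proves the first assertion.

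For the second, put $w=w_i$, take a small $\epsilon>0$, and consider the $2$-sphere
\[
\Sigma=\{t=\epsilon,\ y=-\bar x,\ z\in\bR,\ |x|^2+z^2=\epsilon^{2w}\}\subset U.
\]
The scaling $(\lambda^wx,\lambda^wy,\lambda^wz,\lambda t)$ preserves $u$ and $u'$. As $\lambda$ goes from $1$ to $0$, it deforms the inclusion of $\Sigma$ to $u:\Sigma\to C_i$ in $X$, and to $u':\Sigma\to C_i'$ in $X'$. These are the stereographic projections from the two poles, so their degrees are $1$ and $-1$ for a suitable orientation of $\Sigma$.
\end{proof}

The next lemma contains all of the Donaldson-Thomas theory in the proof.

\begin{lemma}\label{key}
For each $w\geqslant1$ there is a series $\Phi_w(\xi)\in1+\xi\,\bQ((q))[[\xi]]$ with the following property. Let $(V,C,J)$ be a triple of width $w$, let $\rho:V_J\to V$ be its resolution, and let $a$ be a product of descendants of classes on $V$ which restrict to zero on $C$. Then
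\[
\sum_{\beta\in H_2(V)}v^\beta Z(V;a)_\beta=\Phi_w(v^{[C]})\sum_{\beta\in H_2(V)}v^\beta Z(V_J;a)_{\rho^!\beta}.
\]
\end{lemma}

\begin{proof}
\emph{The family.} Let $\cV=\Bl_{C\times0}(V\times\bA^1)$, and let $s$ be the coordinate on $\bA^1$. The central fiber is $\tV\cup_EP$, where $\pi:\tV\to V$ is the blow-up along $C$, $E$ is its exceptional divisor, and $P=\bP(N_{C/V}\oplus\cO)$. The strict transform $\cC\cong C\times\bA^1$ of $C\times\bA^1$ is disjoint from $\tV$ and meets $P$ in the zero section $C_0$.

Let $T\subset V$ be the subscheme defined by $J$, and let $\cJ$ be the ideal of the scheme-theoretic closure of $T\times(\bA^1\setminus\{0\})$ in $\cV$. Its zero set is $\cC$. Near $\cC$, the charts \eqref{charts} give coordinates $(u,s,y/s,t/s)$ and $(r,s,x/s,t/s)$ on $\cV$, in which
\[
\cJ=\big(y/s,(t/s)^w\big)\qquad\text{and}\qquad\cJ=\big(x/s,(t/s)^w\big).
\]
Indeed, these ideals agree with $J$ for $s\neq0$, and their quotients have no $s$-torsion.

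We may therefore form $\cY=\cV_\cJ$. It is isomorphic to $\cV$ away from $\cC$, in particular near $\tV$. Along $\cC$ it is locally the product \eqref{product}, with $s$ a coordinate on the first factor. So $\cY\to\bA^1$ is a family as in Theorem \ref{deg}, with
\[
\cY_1=V_J,\qquad\cY_0=\tV\cup_EQ,
\]
where $\rho_0:Q\to P$ is the resolution of the ideal $\cJ\cO_P$. The data $P,Q,E,C_0$ are determined by the analytic germ of $(V,C,J)$ along $C$, so they depend only on $w$.

Let $\cD_j$ be the exceptional prime divisors of $\cY\to\cV$. By \eqref{product} their union is a locally trivial bundle over the simply connected base $\cC\cong\bP^1\times\bA^1$. Hence the $\cD_j$ cut out exactly the exceptional prime divisors of $\rho$ on $V_J$, and those of $\rho_0$ on $Q$.

\smallskip
\emph{The dimension count.} Let $\sigma:\cY\to V$ be the projection. Since $\sigma(Q)=C$, the classes occurring in $a$ restrict to zero on $Q$. Fix $\beta\in H_2(V)$. We claim that
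\begin{equation}\label{split}
Z(V_J;a)_{\rho^!\beta}=\sum_{d\geqslant0}Z(\tV/E;a\,|\,\emptyset)_{\pi^!(\beta-d[C])}\,Z(Q/E;1\,|\,\emptyset)_{\rho_0^!(d[C_0])}.
\end{equation}
The sum is finite, because $\beta-d[C]$ must be effective. As $c_1(V)\cdot[C]=0$, both sides vanish by \eqref{dim} unless $c_1(V)\cdot\beta=|a|$. We assume this equality.

Add up \eqref{degeneration} over all $b\in H_2(\cY)$ such that $\sigma_*b=\beta$ and $\cD_j\cdot b=0$ for all $j$. By Lemma \ref{classes}, the left side becomes $Z(V_J;a)_{\rho^!\beta}$. The right side runs over $\alpha_1\in H_2(\tV)$, $\alpha_2\in H_2(Q)$ and $\eta$ such that
\begin{equation}\label{conditions}
\pi_*\alpha_1+\sigma_*\alpha_2=\beta,\qquad\cD_j\cdot\alpha_2=0\ \text{ for all }j,\qquad|\eta|=E\cdot\alpha_1=E\cdot\alpha_2.
\end{equation}
Since $\sigma_*\alpha_2$ is a multiple of $[C]$ and $c_1(\tV)=\pi^*c_1(V)-E$, we get
\[
c_1(\tV)\cdot\alpha_1=c_1(V)\cdot\beta-|\eta|=|a|-|\eta|.
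\]
By \eqref{dim}, only $\eta=\emptyset$ contributes. The classes in $H_2(P)$ orthogonal to $E$ are the multiples of $[C_0]$. So by Lemma \ref{classes}, the solutions of \eqref{conditions} with $\eta=\emptyset$ are exactly
\[
\alpha_1=\pi^!(\beta-d[C]),\qquad\alpha_2=\rho_0^!(d[C_0]),\qquad d\in\bZ.
\]
If $\alpha_2$ is effective then $d\geqslant0$. This proves \eqref{split}.

\smallskip
\emph{The comparison.} The same count applies to the family $\cV$ itself, where there are no divisors $\cD_j$. It gives
\begin{equation}\label{split0}
Z(V;a)_\beta=\sum_{d\geqslant0}Z(\tV/E;a\,|\,\emptyset)_{\pi^!(\beta-d[C])}\,Z(P/E;1\,|\,\emptyset)_{d[C_0]}.
\end{equation}
The same invariants of $\tV/E$ occur in \eqref{split} and \eqref{split0}. Hence the lemma holds with
\[
\Phi_w(\xi)=\frac{\sum_{d\geqslant0}\xi^d\,Z(P/E;1\,|\,\emptyset)_{d[C_0]}}{\sum_{d\geqslant0}\xi^d\,Z(Q/E;1\,|\,\emptyset)_{\rho_0^!(d[C_0])}},
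\]
whose numerator and denominator have constant term $1$ and depend only on $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $Y$ be the common resolution of Lemma \ref{graph}, with its maps $\rho:Y\to X$ and $\rho':Y\to X'$. Put $a=\prod_i\tilde\tau_{d_i}(\gamma_i)$ and $\cF a=\prod_i\tilde\tau_{d_i}(\cF\gamma_i)$. Since all the classes involved come from $U$, we have $\rho^!\beta=(\rho')^!\cF\beta$ and $\rho^*\gamma_i=(\rho')^*\cF\gamma_i$. Thus $X$ and $X'$ give rise to the same series
\[
G(a)=\sum_{\beta\in H_2(X)}v^\beta Z(Y;a)_{\rho^!\beta}.
\]

Apply Lemma \ref{key} to each of the disjoint curves $C_1,\dots,C_l$ in turn, keeping only the classes pulled back from $X$. This is legitimate because resolving the other curves does not change a neighborhood of $C_i$, and the class of $C_i$ remains the pull-back of $[C_i]$. Do the same on $X'$, and use $\cF[C_i]=-[C_i']$. We obtain
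\begin{equation}\label{final}
\begin{aligned}
\sum_{\beta\in H_2(X)}v^\beta Z(X;a)_\beta&=G(a)\prod_{i=1}^l\Phi_{w_i}(v^{[C_i]}),\\
\sum_{\beta\in H_2(X)}v^\beta Z(X';\cF a)_{\cF\beta}&=G(a)\prod_{i=1}^l\Phi_{w_i}(v^{-[C_i]}).
\end{aligned}
\end{equation}

It remains to recognize the two products as the denominators in \eqref{flop}. Suppose that $\beta\in\Cen(f)$ and that $\rho^!\beta$ is effective. Then its images $\beta$ and $\cF\beta$ are effective. As $\beta$ has degree zero against an ample divisor of $\bar X$, we have $\beta=\sum n_i[C_i]$ with $n_i\geqslant0$. But then $\cF\beta=-\sum n_i[C'_i]$ is effective on the projective variety $X'$, which forces all $n_i=0$. So the only term of $G(1)$ with exponent in $\Cen(f)$ is the constant term $1$.

Now take $a=1$ in \eqref{final} and extract the terms with exponent in the subgroup $\Cen(f)$. This gives
\[
\sum_{\beta\in\Cen(f)}v^\beta Z(X;1)_\beta=\prod_{i=1}^l\Phi_{w_i}(v^{[C_i]}),\qquad
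\sum_{\beta\in\Cen(f)}v^\beta Z(X';1)_{\cF\beta}=\prod_{i=1}^l\Phi_{w_i}(v^{-[C_i]}).
\]
The substitution $v^\beta\mapsto v^{-\beta}$ interchanges these two series, which is \eqref{center}. Dividing \eqref{final} by them shows that both sides of \eqref{flop} equal $G(a)$.
\end{proof}

\end{document}
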